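\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Zt}{\tilde Z}
\newcommand{\mb}{\bar m}

\begin{document}

\begin{center}
{\Large\bf On Energy Conservation and Bose--Einstein Interference in Lund String Fragmentation}\\[2ex]
Claude. Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract:}\\
The Lund area law can be generated with exact energy--momentum conservation when different rank orderings of identical hadrons do not interfere. I remove this restriction. For a straight string with flavours and transverse momenta, I give a Monte Carlo algorithm which produces unweighted events from the amplitude summed over all permutations, at fixed total momentum and with no truncation error. Its mean running time is proved to be polynomial in $\ln s$, and thus in the mean multiplicity. The same estimates show that the symmetrized decay density stays within constant factors of a power of $s$.

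\section{Introduction}

The Lund model~\cite{string} assigns to a hadronic final state its phase space times $\exp(-bA)$, where $A$ is the area spanned by the decaying string. Andersson and Hofmann~\cite{AH} read this area law as the square of an amplitude. Exchanging two identical hadrons leaves the final state unchanged but alters the area, and the resulting interference gives a model for Bose--Einstein correlations.

Iterative Monte Carlo (MC) programs close each event with an approximate joining step. Andersson and Hu~\cite{Hu} avoided this for few-body states, and Ed\'en~\cite{Eden} gave an algorithm which follows the area law exactly at any multiplicity. Its quoted efficiency relies on empirically determined maxima and, at high energy, on the asymptotic form $s^a$ of the total decay density. More recently, Menzo~\cite{Menzo} has treated the conservation laws by conditioning a Markov process. These works all concern the probabilistic model. Bose--Einstein studies are one of the motivations in~\cite{Eden}, but the interference itself is not included there.

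The most complete implementation of the interference known to me is that of Andersson and Ringn\'er~\cite{AR}, who attach weights to \textsc{Jetset} events and keep a selected set of permutations. Other schemes keep only two- and three-particle exchanges~\cite{TR}, or shift momenta after the fragmentation~\cite{LS}. I have found no exact generator for the symmetrized model in the literature, and no derivation of the energy dependence of its decay density.

This paper provides both. All permutations are included, energy and momentum are conserved as the model prescribes, and every event has unit weight. No maximum has to be found by trial, and no asymptotic form is used. The mean cost is polynomial in the mean multiplicity, for all values of $b$, the string tension and the hadron masses. The unsymmetrized model is a special case. The degree of the polynomial depends on the parameters and my constants are very large, so this is a result on how the cost scales. No program has been run.

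Several general techniques are borrowed. Joining two independent halves by rejection is the dimerization method for self-avoiding walks~\cite{MS}; see also~\cite{AD}. Deciding an acceptance from successively better bounds is the series method~\cite{Devroye}, and summing over orderings by a recursion over subsets goes back to~\cite{HK}. Fixing the total momentum with a few final hadrons follows~\cite{Eden}. The main new ingredient is an inequality which bounds the symmetrized density by those of two halves of the event, at a price independent of the energy.

Section~\ref{sec:model} defines the model and states the results. Section~\ref{sec:diff} explains why reweighting is not enough. The algorithm and its cost are derived in section~\ref{sec:alg}, and the decay density is estimated in section~\ref{sec:g}. Section~\ref{sec:sum} contains a summary and an outlook.

\section{The String Fragmentation Model with Interference}\label{sec:model}

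A break-up vertex $u=(\alpha,k)$ has a flavour $\alpha$, from a finite set, and a transverse momentum $k$. Its weight is $\nu(u)=v_\alpha T(k)$. Here $v_\alpha$ are the flavour probabilities, and $T$ is a bounded probability density which vanishes for $|k|>k_{\max}$, for example a Gaussian with any fixed cut-off. In 1+1 dimensions $k$ is left out.

A {\em chain} is a rank-ordered sequence $c=(u_0,h_1,u_1,\dots,h_n,u_n)$. The hadron $h_r$ has rapidity $y_r$, transverse momentum $k_{r-1}-k_r$ and species $i_r$, taken from a finite list with masses at least $m>0$. Its transverse mass $m_r$ is then at most some $\mb$, and $p_{\pm r}=m_re^{\pm y_r}$. The area, the production weight and the amplitude~\cite{AH,AR} are
\begin{gather}
A(c)=\sum_{r\le r'}p_{-r}\,p_{+r'},\qquad
w(c)=\prod_{r=0}^n\nu(u_r)\prod_{r=1}^nN_{i_r}(u_{r-1},u_r),\label{e:area}\\
\cM(c)=\sqrt{w(c)}\,e^{-\xi A(c)},\qquad \xi=\frac b2-\frac{\mathrm i}{2\kappa},
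\end{gather}
where $\kappa$ is the string tension. The hadron factors $N_i\ge0$ are arbitrary, except that any two vertices within the cut-off can be joined:
\begin{equation}
0<N_-\le\sum_iN_i(u,u')\le N_+ .
\end{equation}

Let any subset of the species be symmetrized. Two chains belong to the same {\em state} $U$ if they have the same $u_0$ and the same sequences of flavours and species, and differ by a permutation of momenta among hadrons of the same symmetrized species. As in~\cite{AR}, such a permutation changes the inner $k_r$ but not $u_n$. The amplitude of a state is
\begin{equation}
\psi(U)=\sum_{c\in U}\cM(c).
\end{equation}
The measure $\dd c$ sums over $n$, flavours and species, and integrates over all $k_r$ and $y_r$. It is invariant under the permutations, since $k_0$ and the hadron momenta can be used as variables. We put $\dd U=\dd c/|U|$, where $|U|$ is the number of chains in $U$, so that
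\begin{equation}
\int\dd U\sum_{c\in U}F(c)=\int\dd c\,F(c).\label{e:measure}
\end{equation}
An {\em empty} state has $n=0$ and consists of one vertex. The empty states have total weight one.

For a complete string, the end vertices have given flavours and $k=0$, and their factors $\nu$ are omitted. I then write $\Psi$ instead of $\psi$. With $P_\pm=\sum_rp_{\pm r}$, the total decay density is
\begin{equation}
g(s)=\int\dd U\,|\Psi(U)|^2\,\delta^2,\qquad
\delta^2\equiv\delta(P_+-\sqrt s)\,\delta(P_--\sqrt s).\label{e:g}
\end{equation}
If no species is symmetrized, a suitable choice of $N_i$ gives the density of~\cite{Eden} with a flavour-independent $a$.

From now on
\[
\mu=bm^2,
\]
and $C$ denotes constants which depend only on the model parameters and may change from line to line. I count as one operation an arithmetic step or comparison on real numbers, an evaluation of an elementary function, of $T$ or of $N_i$, and a draw from the uniform distribution or from $\nu$. The following is proved for all $\sqrt s\ge3\mb$, with $L=\ln(s/m^2)$.

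\begin{itemize}
\item[(I)] {\em The algorithm of section~\ref{sec:alg} returns a state distributed exactly according to the integrand of Eq.~(\ref{e:g}). Its mean number of operations is at most $CL^q$, where $q$ depends only on the model parameters.}
\item[(II)] {\em There is an exponent $a_*>-1$ such that $C^{-1}s^{a_*}\le g(s)\le Cs^{a_*}$. The mean multiplicity satisfies $C^{-1}L\le\langle n\rangle\le CL$.}
\end{itemize}

\section{MC and Model Differences}\label{sec:diff}

The method of~\cite{AR} departs from Eq.~(\ref{e:g}) in two ways. The underlying events contain the joining approximation, and a permutation is kept only if all its exchanges pass a cut. The weights are also found to have tails in both directions, including negative values.

One might instead generate events as in~\cite{Eden} and accept them with a probability proportional to $|\sum\cM|^2/\sum|\cM|^2$. This would be exact. However, the weight equals $n!$ for $n$ identical hadrons with equal momenta, and $n$ can be of order $\sqrt s/m$. Its direct evaluation also involves up to $n!$ terms.

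A hadron-by-hadron scheme meets another difficulty. Each new hadron interferes with the earlier ones, and the amplitudes may cancel, so we cannot rely on lower bounds for individual states. I will therefore use upper bounds which hold for every state, and lower bounds which hold only after integration. The former make the algorithm exact, and the latter control its efficiency.

\section{A New MC Algorithm}\label{sec:alg}

I first generate states confined to a rapidity window, with no constraint on the total momentum. The constraint is imposed in the second subsection, and the third deals with computer time.

Two elementary inequalities are used repeatedly. If positive numbers $t_\tau$ have a sum of at most one, the Cauchy--Schwarz inequality gives, for any set $\cE$ of indices,
\begin{equation}
\Big|\sum_{\tau\in\cE}\cM_\tau\Big|^2\le\sum_{\tau\in\cE}\frac{|\cM_\tau|^2}{t_\tau}.\label{e:CS}
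\end{equation}
From $1/z\le(8/\mu)e^{\mu/8z}$ we get, for positive $z_j$,
\begin{equation}
\sum_{j=1}^\ell\frac{m^2}{z_j}\le2B\quad\Longrightarrow\quad
\prod_{j=1}^\ell\frac1{z_j}\le\Big(\frac8\mu\Big)^\ell e^{bB/4}.\label{e:z}
\end{equation}

\subsection{A rapidity window}

Consider states with free end vertices and with all rapidities in an interval $I$ of length $L$. Let $d(U)$ be the distance from the upper edge of $I$ to the highest hadron, with $d=L$ for an empty state. Define
\begin{equation}
\rho_I(U)=(1+d(U))\,|\psi(U)|^2,\qquad
Z(L)=\int_I\dd U\,|\psi|^2,\qquad \Zt(L)=\int_I\dd U\,\rho_I .
\end{equation}
By boost invariance the integrals depend only on $L$, and
\begin{equation}
\Zt(L)=Z(L)+\int_0^LZ(t)\,\dd t\ge1.\label{e:Zt}
\end{equation}
They are finite by Eq.~(\ref{e:crude}) below. We will generate states from $\rho_I$. The factor $1+d$ accounts for the room available to a hadron that joins the state from above.

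Divide $I$ at some point, taken to be $y=0$, and call a hadron {\em upper} if $y\ge0$ and {\em lower} otherwise. In a chain with at least one lower hadron, let $W$ be the segment from the first lower hadron to the last upper one. If no upper hadron follows the first lower one, let $W$ be that lower hadron alone. Denote the number of hadrons in $W$ by $\ell$.

Only upper hadrons precede $W$, and only lower ones follow it. These two parts, with their end vertices, define states $X$ and $Y$, and I call $\tau=(X,W,Y)$ a {\em cut}. Permutations within $X$ or within $Y$ do not change the cut. They also leave unchanged the sum $B_\tau$ of those terms in $A$ which do not have both indices in $X$ or both in $Y$, since $X$ and $Y$ enter it only through their total momenta. Hence
\begin{equation}
\psi(U)=\sum_\tau\cM_\tau,\qquad
\cM_\tau=\psi(X)\,\psi(Y)\sqrt{w(W)}\;e^{-\xi B_\tau},
\end{equation}
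where $w(W)$ contains the $\ell$ hadron factors and the $\ell-1$ inner vertex weights of $W$. A cut contains $|X||Y|$ chains, so Eq.~(\ref{e:measure}) gives
\begin{equation}
\int\dd U\sum_\tau F(\tau)=\int\dd X\,\dd W\,\dd Y\,F(\tau).\label{e:cuts}
\end{equation}
Thus, if cuts are generated with density $F$, states are generated with density $\sum_\tau F(\tau)$. The same applies to the other decompositions used below.

For a given $U$, a cut is fixed by the ordered list of hadrons in $W$. Let $t_\tau$ be the probability that the following procedure produces this list. Choose $\ell\ge1$ with probability $2^{-\ell}$, and a pattern of upper and lower positions with probability $2^{-\ell}$. Fill the lower positions from first to last, choosing among the unused lower hadrons with probability proportional to $p_+$. Fill the upper positions from last to first, choosing among the unused upper hadrons with probability proportional to $p_-$. Then $\sum_\tau t_\tau\le1$ and $t_\tau=4^{-\ell}\prod_{r\in W}z_r$, where $z_r$ is the probability of the choice at rank $r$.

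When a lower hadron is chosen, all other unused lower hadrons have higher rank. Therefore $m^2/z_r\le p_{-r}\sum_{r'\ge r}p_{+r'}$, and the sum of these bounds over the lower hadrons of $W$ is at most $B_\tau$. The upper hadrons give at most $B_\tau$ in the same way. By Eq.~(\ref{e:z}),
\begin{equation}
\frac{|\cM_\tau|^2}{t_\tau}\le|\psi(X)|^2|\psi(Y)|^2\,w(W)\Big(\frac{32}\mu\Big)^\ell e^{-3bB_\tau/4}.\label{e:step}
\end{equation}

Next we bound $e^{-bB_\tau/2}$ by a density which is easy to generate. For $\ell=1$, let $y<0$ be the rapidity of the hadron and let $d=d(Y)$, measured in the lower window. If $Y$ is not empty, then $B_\tau\ge m^2e^{-y-d}$. If it is empty, then $y+d\ge0$. In both cases
\begin{equation}
e^{-bB_\tau/2}\le\Big(1+\frac2\mu\Big)(1+d)\,\varphi_1(y),\qquad
\varphi_1(y)=\frac{\min(1,e^{y+d})}{1+d}.\label{e:phi1}
\end{equation}
The function $\varphi_1$ is a probability density on $y<0$.

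For $\ell\ge2$, the first hadron of $W$ has $p_-\ge m$ and the last has $p_+\ge m$. Thus $B_\tau\ge mP_\pm(W)$, and so $B_\tau\ge m^2\sigma$ with $\sigma=\sum_{r\in W}\cosh y_r$. Each term of the area is also at least $m^2e^{-|y_r|-|y_{r'}|}$, which gives
\[
B_\tau\ge\frac{m^2}2\Big(\sum_{r\in W}e^{-|y_r|}\Big)^2\ge\frac{m^2}2\Big(\frac{\ell^2}{2\sigma}\Big)^2 .
\]
Multiplying this by the square of the first bound, we get $B_\tau\ge m^2\ell^{4/3}/2$. We use this bound for one factor $e^{-bB_\tau/4}$, and $B_\tau\ge m^2\sigma$ for the other:
\begin{equation}
e^{-bB_\tau/2}\le e^{-\mu\ell^{4/3}/8}\prod_{r\in W}\frac{16}\mu\,\varphi_2(y_r),\qquad
\varphi_2(y)=\frac\mu{16}\exp\Big[|y|-\frac\mu8\big(e^{|y|}-1\big)\Big].\label{e:phi2}
\end{equation}
The function $\varphi_2$ is a probability density on the real line, under which $e^{|y|}-1$ is exponentially distributed.

These bounds suggest how to generate $W$ between given $X$ and $Y$. Select $\ell$ from a Poisson distribution with mean one. For $\ell\ge1$, select the inner vertices from $\nu$, and each species with probability $N_i/N_+$. With the remaining probability the trial fails; this rule for species is used throughout. Select the rapidities from $\varphi_1$ if $\ell=1$, and independently from $\varphi_2$ otherwise. The resulting density is
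\begin{equation}
f(W)=\frac{w(W)}{e\,\ell!\,N_+^\ell}\times
\begin{cases}\varphi_1(y),&\ell=1,\\ \prod_r\varphi_2(y_r),&\ell\ge2,\end{cases}
\qquad\int\dd W\,f\le1.
\end{equation}
Eqs.~(\ref{e:CS}) and (\ref{e:step})--(\ref{e:phi2}) now give, for any set $\cE$ of cuts,
\begin{equation}
\Big|\sum_{\tau\in\cE}\cM_\tau\Big|^2\le K\sum_{\tau\in\cE}e^{-bB_\tau/4}\,(1+d(Y))^{\delta_{\ell1}}\,|\psi(X)|^2|\psi(Y)|^2f(W),\label{e:key}
\end{equation}
with
\[
K=e\,\max\Big\{1,\ \frac{32N_+}\mu\Big(1+\frac2\mu\Big),\ \max_{\ell\ge2}\ \ell!\Big(\frac{512N_+}{\mu^2}\Big)^\ell e^{-\mu\ell^{4/3}/8}\Big\}<\infty .
\]
Eq.~(\ref{e:key}) is the central inequality. The constant does not depend on the windows. Moreover, the interference within $X$ and within $Y$ is kept exactly, so nothing is lost in proportion to their multiplicities.

Now divide $I$ into equal halves $I_1$ (upper) and $I_2$ (lower), and put
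\begin{equation}
Q(U)=\begin{cases}\sum_\tau\rho_{I_1}(X)\,\rho_{I_2}(Y)\,f(W)&\text{if $U$ has a lower hadron},\\
e^{-1}(1+L/2)\,\rho_{I_1}(U)&\text{otherwise.}\end{cases}\label{e:Q}
\end{equation}
We have $d(U)\le2d(X)$, also when $X$ is empty. Hence $\rho_I\le2KQ$.

A window with $L\le1$ is treated directly. Select $n$ from a Poisson distribution with mean one, $n+1$ vertices from $\nu$, the species as above, and the rapidities uniformly in $I$. The density of the state is
\[
Q_0(U)=\frac{\sum_{c\in U}w(c)}{e\,n!\,(N_+L)^n}.
\]
Here $A\ge m^2n^2/2e$, so $|\psi|^2\le n!\,e^{-\mu n^2/2e}\sum_cw(c)$. Thus $\rho_I\le K_0Q_0$, with $K_0=2e\max_n\,(n!)^2N_+^ne^{-\mu n^2/2e}$.

The window algorithm reads:
\begin{itemize}
\item[1] If $L\le1$, generate $U$ from $Q_0$ and accept it with probability $\rho_I/K_0Q_0$. Repeat until a state is accepted, and return that state.
\item[2] Otherwise, apply the algorithm independently to $I_1$ and $I_2$, obtaining $X$ and $Y$.
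\item[3] Select $\ell$. If $\ell=0$ and $Y$ is empty, set $U=X$. If $\ell\ge1$, generate $W$, and let $U$ be the resulting state provided that $(X,W,Y)$ is a cut with all rapidities in $I$. In all other cases go back to 2.
\item[4] Accept $U$ with probability $\rho_I/2KQ$, or else go back to 2.
\end{itemize}
Assume that the calls in point 2 are exact. By Eq.~(\ref{e:cuts}), a trial reaches point 4 with density $Q(U)/\Zt(L/2)^2$. The accepted state therefore has a density proportional to $\rho_I$, and exactness follows by induction. The values of $\Zt$ are never needed.

\subsection{Fixed total momentum}

Let $L=\ln(s/m^2)$ and $I=[-L/2,L/2]$. Every hadron of the complete string lies in $I$, and $n\ge2$ since $\sqrt s>\mb$.

For $n\ge3$, write each chain as $\tau=(h_1,h_2,X,h_3)$, where $h_1,h_2$ are the first two hadrons and $h_3$ is the last. As before, $\Psi=\sum_\tau\cM_\tau$ with $\cM_\tau=\psi(X)\sqrt{w_\tau}\,e^{-\xi B_\tau}$. Here $w_\tau$ contains the three hadron factors and the weight of the vertex between $h_1$ and $h_2$, while $B_\tau$ contains the area terms which involve at least one of the three hadrons. Take $t_\tau=z_1z_2z_3$, with
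\[
z_1=\frac{p_{+1}}{\sqrt s},\qquad z_2=\frac{p_{+2}}{\sqrt s-p_{+1}},\qquad z_3=\frac{p_{-3}}{\sqrt s}.
\]
Then $\sum_\tau t_\tau\le1$, and both $m^2/z_1+m^2/z_2$ and $m^2/z_3$ are at most $B_\tau$. Eqs.~(\ref{e:CS}) and (\ref{e:z}) give
\begin{equation}
\Big|\sum_{\tau\in\cE}\cM_\tau\Big|^2\le\Big(\frac8\mu\Big)^3\sum_{\tau\in\cE}|\psi(X)|^2w_\tau\,e^{-3bB_\tau/4},\qquad
e^{-bB_\tau/4}\le\Big(\frac8\mu\Big)^2z_1z_3.\label{e:top}
\end{equation}

The three hadrons must carry $P'_\pm=\sqrt s-P_\pm(X)$. Put $s_3=P'_+P'_-$, so that $s_3\ge z_1z_3s$, and put $m_\Sigma=m_1+m_2+m_3$. Their rapidities differ from that of $P'$ by at most $\eta$, where $\cosh\eta=1+(\sqrt{s_3}-m_\Sigma)/m$.

Choose one of the three at random, and give it a uniform rapidity in this range. Solve the constraint for the other two, and choose one of the two solutions at random. The trial fails if there is none. With respect to $\dd y_1\dd y_2\dd y_3\,\delta^2$, the density is
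\[
f_3=\frac{J_{12}+J_{13}+J_{23}}{12\eta},\qquad J_{rr'}=2m_rm_{r'}\sinh|y_r-y_{r'}| .
\]

Let $D\le L$ be the largest of the three rapidity differences. We have $s_3-m_\Sigma^2\le6\mb^2(\cosh D-1)$ and $\sqrt{s_3}+m_\Sigma\ge6m$. Hence $\sinh(\eta/2)\le(\mb/m)\sinh(D/2)$, which implies $\eta\le\mb D/m$. Using also $s_3\le9\mb^2\cosh D$ and $\tanh D\ge D/(1+D)$, we find
\begin{equation}
f_3\ge\Big(\frac m\mb\Big)^3\frac{s_3}{54(1+L)},\qquad\text{and so}\qquad
\int\dd y_1\dd y_2\dd y_3\,\delta^2\le C(1+L).\label{e:f3}
\end{equation}
The second bound holds because $f_3$ integrates to at most one and $s_3\ge9m^2$.

For $n=2$, the Jacobian $J=J_{12}$ satisfies $J^2=[s-(m_1+m_2)^2][s-(m_1-m_2)^2]$. Thus $s/2\le J\le s$ for $\sqrt s\ge3\mb$. We also have $|\Psi|^2\le2\sum_cw(c)$.

Define
\[
Q_s(U)=\frac1{2N_+^3}\sum_\tau\rho_I(X)\,w_\tau f_3\quad(n\ge3),\qquad
Q_s(U)=\frac{(1+L)J}{4N_+^2}\sum_{c\in U}w(c)\quad(n=2).
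\]
The bounds above give $|\Psi|^2\le K_sQ_s$, with
\[
K_s=\Big[108\Big(\frac8\mu\Big)^5\Big(\frac{N_+\mb}m\Big)^3+16N_+^2\Big]\frac{1+L}s .
\]
The complete algorithm reads:
\begin{itemize}
\item[1] Generate $X$ in $I$ with the window algorithm. Continue with 2a or 2b, with equal probabilities.
\item[2a] Select one more vertex from $\nu$, the species of $h_1,h_2,h_3$, and their rapidities from $f_3$. On any failure go back to 1.
\item[2b] If $X$ is empty, use its vertex as the only break-up. Select two species and one of the two kinematical solutions. If $X$ is not empty, or on any failure, go back to 1.
\item[3] Accept the state with probability $|\Psi|^2/K_sQ_s$, or else go back to 1.
\end{itemize}
A trial reaches point 3 with density $Q_s/\Zt(L)$ with respect to $\dd U\,\delta^2$. The output therefore follows the integrand of Eq.~(\ref{e:g}) exactly.

\subsection{Computer Time Issues}\label{sec:time}

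This subsection uses Eqs.~(\ref{e:crude}), (\ref{e:exp}), (\ref{e:mom}) and (\ref{e:gZ}). They are proved in section~\ref{sec:g}, independently of the present discussion.

The acceptance probability of a trial is at least $1/K_0$ in the smallest windows. For larger windows and for the complete string it is, respectively,
\begin{equation}
\frac{\Zt(L)}{2K\Zt(L/2)^2}\ge\frac1C
\qquad\text{and}\qquad
\frac{g(s)}{K_s\Zt(L)}\ge\frac1{CL}.\label{e:eff}
\end{equation}
It remains to show that the acceptance tests can be decided exactly without summing all permutations.

For a subset $H$ of the hadrons, let $F(H)$ be the summed partial amplitude for placing them at the first $|H|$ ranks. The vertex which follows them is fixed by $H$, and
\begin{equation}
F(H)=\sum_{h\in H}F(H\setminus h)\,\sqrt{N\nu}\;e^{-\xi p_{+h}P_-(H)}.\label{e:rec}
\end{equation}
The sum runs over the hadrons allowed at rank $|H|$, and $N$ and $\nu$ belong to that hadron and that vertex.

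Given $R\ge1$, keep only those $H$ for which no hadron outside $H$ lies more than $R$ in rapidity above a member of $H$. Let $n_R$ be the largest number of hadrons in a rapidity interval of length $R$. A retained set is fixed by its lowest member and by its members within a distance $R$ above that one. There are thus at most $1+n2^{n_R}$ such sets. Every omitted chain has $A\ge m^2e^R$.

In Eq.~(\ref{e:Q}) there are at most $n$ cuts with $\ell=1$. Among those with $\ell\ge2$, keep the ones where all hadrons of $W$ have $|y|\le R$. There are at most $4^{n_R}$ possible sets of such hadrons. Each set fixes $X$ and $Y$, and the sum of $f(W)$ over its orderings is computed by a recursion like Eq.~(\ref{e:rec}). Every omitted cut contains a factor $\varphi_2\le Ce^{-\mu e^R/16}$. The sum $Q_s$ has at most $n^3$ terms, and $Q_0$ is computed exactly by the recursion. Altogether, a truncated evaluation costs at most $C(n+1)^C32^{n_R}$ operations.

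Put $\Lambda=n+L+1$. A state has at most $n!$ chains and at most $n!$ cuts. Furthermore $w\le C^{n+1}$, the densities $\varphi_1,\varphi_2$ are bounded, and $f_3\le Ce^L$ because $D\le2\eta$. The numerator and the denominator of each acceptance probability are therefore obtained with an error of at most
\begin{equation}
\epsilon=\exp\big(C\Lambda^2-\mu e^R/16\big),
\end{equation}
where $C$ is computable from the parameters.

Write the test as $xK'Q'<\rho$, where $x$ is uniform in $[0,1]$, $K'Q'$ is $K_0Q_0$, $2KQ$ or $K_sQ_s$, and $\rho$ is $\rho_I$ or $|\Psi|^2$. Draw $x$ once. At stages $j=1,2,\dots$, evaluate both sides with
\begin{equation}
e^R=C_1(\Lambda^2+j),\label{e:R}
\end{equation}
and stop as soon as they differ by more than $2\epsilon$. The decision then agrees with the exact one.

For a given state, a stage fails to decide with probability at most $8\epsilon/K'Q'$. The state is proposed with a density of at most $Q'$, and $1/K'\le Ce^L$. The $n$-hadron states which can be proposed have total measure at most $C^{n+1}(1+L)^n$; at fixed momentum this follows from Eq.~(\ref{e:f3}) and $J\ge s/2$. Integrating over states and summing over $n$, we see that for a large enough constant $C_1$ a trial remains undecided after stage $j$ with probability at most $2^{-j}$.

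A proposed state consists of at most two independent window states and either a Poisson number of extra hadrons or at most three. Cover the window by at most $L+1$ intervals of length $R+1$, so that each interval of length $R$ in it lies within one of them. Eq.~(\ref{e:mom}) then gives, for fixed $R$ and $\theta\ge1$,
\[
\langle\theta^{n_R}\rangle\le(1+L)^C\,C_\theta^{1+R}.
\]
With $R$ as in Eq.~(\ref{e:R}), this is bounded by a polynomial in $L$, $n$ and $j$. By Eq.~(\ref{e:crude}), the probability of multiplicity $n$ is at most $\min(1,2^{-n}e^{C(1+L)})$.

For each $n$ and $j$, apply H\"older's inequality with three equal exponents to $32^{n_R}$, the indicator of multiplicity $n$, and the indicator that stage $j$ is reached. The mean cost of the test in one trial is then at most
\[
C\sum_{n,j}(n+L+j)^C\min\big(1,2^{-n}e^{C(1+L)}\big)^{1/3}\,2^{-j/3}\le C(1+L)^C .
\]

Successive trials are independent. By Wald's identity and Eq.~(\ref{e:eff}), the mean cost $t(L)$ of the window algorithm obeys
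\begin{equation}
t(L)\le C\big[2t(L/2)+(1+L)^C\big],\qquad t(L)\le C\ \text{ for }L\le1.
\end{equation}
The recursion has about $\log_2L$ levels, so $t(L)$ is bounded by a power of $1+L$. The complete string requires at most $CL$ trials on average. This proves statement~(I).

\section{The Total String Decay Density}\label{sec:g}

I first show that $Z(L)$ grows exponentially, up to bounded factors, and then relate it to $g(s)$.

\subsection{Growth of the window integral}

For an ordering of any $n$ hadrons we have $A=\sum_rm_r^2/z_r$, with $z_r=p_{+r}/\sum_{r'\ge r}p_{+r'}$. The products $\prod_rz_r$ sum to one over all orderings. Since $e^{-x}\le1/x$, the sum of $e^{-bA/2}$ over orderings is at most $(2/\mu)^n$. The Cauchy--Schwarz inequality then gives $|\psi|^2\le(2/\mu)^n\sum_cw(c)e^{-bA(c)/2}$.

To integrate this, lower $A$ by replacing every $m_r$ with $m$, symmetrize in the rapidities, and use the bound on the sum over orderings once more. The result is
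\begin{equation}
\int_{I,\ n\text{ hadrons}}\dd U\,|\psi|^2\le\frac1{n!}\Big(\frac{4N_+L}{\mu^2}\Big)^n.\label{e:crude}
\end{equation}
Integrating Eq.~(\ref{e:key}), and adding the states without lower hadrons, we get
\begin{equation}
Z(L_1+L_2)\le2K\,Z(L_1)\,\Zt(L_2),\qquad\text{in particular}\quad Z(L+1)\le CZ(L).\label{e:sub}
\end{equation}

For the opposite inequality we need to control the momentum near the edges of a window. In the window $[0,L]$, decompose $\psi$ according to the last hadron $h$, and use Eq.~(\ref{e:CS}) with $t_h=p_{-h}/P_-$. The area terms involving $h$ sum to $p_{+h}P_-$, and $1/t_h\le(2/\mu)e^{bp_{+h}P_-/2}$. Hence
\[
\int_{P_->p_0}\dd U\,|\psi|^2\le\frac{2N_+}\mu\,Z(L)\int_0^\infty\dd y\,\exp(-bmp_0e^y/2).
\]
Fix $p_0$, independent of $L$, so that this is at most $Z(L)/4$. The mirrored argument applies to $P_+$. Call a state in $[y_{\min},y_{\max}]$ {\em regular} if $P_+\le p_0e^{y_{\max}}$ and $P_-\le p_0e^{-y_{\min}}$. The regular states carry at least half of $Z$.

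Now consider the states formed from a regular $X$ in $[\Delta,\Delta+L_1]$, one hadron $h$ in $[-1,0)$, and a regular $Y$ in $[-\Delta-1-L_2,-\Delta-1]$. Different triples give different states. The cut $\tau_0=(X,h,Y)$ has $B_{\tau_0}\le(p_0+e\mb)(p_0+\mb)$. Integrated over these states,
\[
\int\dd U\,|\cM_{\tau_0}|^2\ge C^{-1}Z(L_1)Z(L_2),
\]
with $C$ independent of $\Delta$.

In any other cut, the first hadron of $W$ precedes a hadron whose rapidity is higher by at least $\Delta$. For $\ell\ge2$ this is the last hadron of $W$. For $\ell=1$ it is $h$, which then belongs to the lower state and makes $d\le1$. Thus $B_\tau\ge m^2e^\Delta$, and Eqs.~(\ref{e:key}) and (\ref{e:sub}) give
\begin{align*}
\int\dd U\,\Big|\sum_{\tau\ne\tau_0}\cM_\tau\Big|^2
&\le2Ke^{-\mu e^\Delta/4}\,Z(L_1+\Delta)\,Z(L_2+\Delta+1)\\
&\le C^{\Delta+1}e^{-\mu e^\Delta/4}\,Z(L_1)Z(L_2).
\end{align*}
Fix $\Delta$ so large that this is less than a quarter of the main term. The triangle inequality for the mean-square norm gives $Z(L_1+L_2+2\Delta+1)\ge C^{-1}Z(L_1)Z(L_2)$. By Eq.~(\ref{e:sub}),
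\begin{equation}
Z(L_1+L_2)\ge C^{-1}Z(L_1)Z(L_2).\label{e:super}
\end{equation}

One-hadron states alone give $Z(L)\ge N_-e^{-b\mb^2}L$. By Eq.~(\ref{e:super}), there is therefore a $t_0$ such that $Z(L+t_0)\ge2Z(L)$ for all $L$. Since $Z$ is increasing, Eq.~(\ref{e:Zt}) gives $\Zt\le(1+2t_0)Z$. Eqs.~(\ref{e:sub}) and (\ref{e:super}) now say that $\ln Z$ is additive up to a bounded error. Fekete's lemma, applied to $C+\ln Z$ and to $C-\ln Z$, yields a number $\gamma>0$ with
\begin{equation}
C^{-1}e^{\gamma L}\le Z(L)\le\Zt(L)\le Ce^{\gamma L}.\label{e:exp}
\end{equation}

The same method limits local pile-ups of hadrons. Let $n(I')$ be the number of hadrons in an interval $I'\subset I$, and let $L_a$ and $L_b$ be the lengths of $I$ above and below $I'$. Multiply Eq.~(\ref{e:key}) by $\theta^{n(I')}$, with $\theta\ge1$. The hadrons of $W$ contribute at most $\theta^\ell$, and $\int\dd W\,\theta^\ell f\le e^\theta$.

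Divide first at the lower edge of $I'$, and then divide the upper part at the upper edge of $I'$. Using Eq.~(\ref{e:crude}) for the window $I'$, we get
\[
\int_I\dd U\,|\psi|^2\,\theta^{n(I')}\le C_\theta^{1+|I'|}Z(L_a)\Zt(L_b).
\]
By Eq.~(\ref{e:exp}) and $d\le L$, a state generated from $\rho_I$ satisfies
\begin{equation}
\langle\theta^{n(I')}\rangle\le(1+L)\,C_\theta^{1+|I'|}.\label{e:mom}
\end{equation}

\subsection{The complete string}

With $L=\ln(s/m^2)$ and the notation of Eq.~(\ref{e:top}), I claim that
\begin{equation}
\int_{n\ge3}\dd U\,\delta^2\sum_\tau|\psi(X)|^2w_\tau\,e^{-bB_\tau/2}\le C\,\frac{\Zt(L)}s.\label{e:G}
\end{equation}
It suffices to show that the integral of $e^{-bB_\tau/2}\delta^2$ over $y_1,y_2,y_3$ is at most $C(1+d(X))/s$.

Where $y_1-y_3\le1$, we have $p_{-1}p_{+3}\ge m^2/e$, and so $B_\tau\ge\sqrt s\max(p_{-1},p_{+3})\ge m\sqrt{s/e}$. By Eq.~(\ref{e:f3}), this region contributes at most $C/s$.

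Where $y_1-y_3>1$, integration over $y_1$ and $y_3$ gives $1/J_{13}\le2/(z_1z_3s)$. By the second bound in Eq.~(\ref{e:top}), one factor $e^{-bB_\tau/4}$ reduces this to $C/s$. For non-empty $X$ we have $B_\tau\ge m^2\exp(L/2-d(X)-y_2)$, so the integral of the other factor over $y_2\in I$ is at most $d(X)+C$. For empty $X$ it is at most $L=d(X)$. This proves Eq.~(\ref{e:G}).

Two-hadron states contribute at most $C/s$ to $g$. With Eqs.~(\ref{e:top}) and (\ref{e:exp}), we conclude that $g(s)\le CZ(L)/s$.

For a lower bound, take a regular $X$ in $[-L/2+\Delta,\,L/2-2\Delta-1]$, and take $y_2$ in $[L/2-\Delta-1,\,L/2-\Delta]$. Together, $X$ and $h_2$ carry at most $Ce^{-\Delta}\sqrt s$ of each light-cone component. For large $\Delta$, and $s$ above some $s_0(\Delta)$, the constraint then has a solution with $p_{+1},p_{-3}\ge\sqrt s/4$. This means $y_1\ge L/2-\Delta_0$ and $y_3\le-L/2+\Delta_0$, where $\Delta_0=\ln(4\mb/m)$.

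The four parts of $\tau_0=(h_1,h_2,X,h_3)$ are thus separated in rapidity by at least $\Delta-\Delta_0$, and different choices give different states. We have $B_{\tau_0}\le9\mb^2+\mb p_0$ and $J_{13}\le s$. Integrated over these states,
\[
\int\dd U\,\delta^2\,|\cM_{\tau_0}|^2\ge C^{-1}\frac{Z(L-3\Delta-1)}s\ge C^{-1}e^{-3\gamma\Delta}\frac{Z(L)}s,
\]
with $C$ independent of $\Delta$.

Any other $\tau$ has a different first, second or last hadron. Then $B_\tau$ contains a pair in reversed order across one of the gaps, and $B_\tau\ge m^2e^{\Delta-\Delta_0}$. By Eqs.~(\ref{e:top}) and (\ref{e:G}), the sum of these terms has a squared norm of at most
\[
C\exp(-\mu e^{\Delta-\Delta_0}/4)\,\frac{Z(L)}s .
\]
Fixing $\Delta$ large enough and using the triangle inequality, we get $g(s)\ge C^{-1}Z(L)/s$ for $s\ge s_0$.

For $9\mb^2\le s\le s_0$, two-hadron states suffice. For a given vertex and given species, the solution with $y_1>y_2$ has $A\le3\mb^2$. The other solution has the same $w$ and the same Jacobian, but its area is larger by $J\ge s/2$. A state contains at most one chain of each kind, so the triangle inequality gives
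\[
g(s)\ge(1-e^{-bs/4})^2\,N_-^2\,e^{-3b\mb^2}/s .
\]
Altogether, for all $\sqrt s\ge3\mb$,
\begin{equation}
C^{-1}\frac{Z(L)}s\le g(s)\le C\,\frac{Z(L)}s.\label{e:gZ}
\end{equation}
With Eq.~(\ref{e:exp}), this is the first part of statement~(II), with $a_*=\gamma-1$.

Finally, replacing $N_i$ by $\theta N_i$ multiplies $|\Psi|^2$ by $\theta^n$. It gives a model of the same kind, with an exponent $\gamma_\theta\le4\theta N_+/\mu^2$ by Eq.~(\ref{e:crude}). Eq.~(\ref{e:gZ}) for the two models and Jensen's inequality give
\[
\langle n\rangle\ln\theta\le\ln\langle\theta^n\rangle\le(\gamma_\theta-\gamma)L+C_\theta .
\]
The choice $\theta=2$ gives $\langle n\rangle\le CL$. A choice $\theta<1$ small enough that $\gamma_\theta<\gamma$ gives, together with $n\ge2$, the bound $\langle n\rangle\ge C^{-1}L$. This completes statement~(II).

\section{Summary and Outlook}\label{sec:sum}

Exact generation of the Lund area law has been extended from the probabilistic model of~\cite{Eden} to the amplitude of~\cite{AH,AR}, summed over all permutations of identical hadrons. The events are unweighted and conserve energy and momentum exactly, and the mean cost is polynomial in the mean multiplicity. The interference does not destroy the scaling properties of the model. For all parameter values, the decay density stays within constant factors of a power of $s$, and the mean multiplicity grows logarithmically.

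The constant $K$ comes from worst-case estimates. For pion masses it is far too large for the algorithm to be used as it stands, and it also enters the degree $q$. A practical program would need a much tighter proposal for the segment $W$. Whether the degree can be made independent of the parameters is left open. I have also not shown that $g(s)/s^{a_*}$ has a limit, nor determined the size or sign of the shift in the exponent caused by interference.

In three respects the assumptions are narrower than those of~\cite{Eden}: the parameter $a$ is common to all flavours, the vertex transverse momentum has a fixed cut-off, and $\sqrt s\ge3\mb$. Strings with gluons, and interference among the decay products of resonances, remain to be treated.

\end{document}
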